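\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\one}{\mathbf 1}

\title{A bilinear Weil bound and the optimal quasi-randomness of Paley-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Yip, and Yoo showed that the Paley-like graph attached to an admissible polynomial of degree $d$ over $\F_q$ satisfies an expander mixing inequality with constant $O_d(q^{3/4})$. We replace this by $(d\sqrt q+d+2)/2$. Both the exponent and the leading coefficient are best possible for every $d$. The proof rests on a sharp bilinear version of Weil's bound, which we derive from the Hodge index theorem. The same method improves the exponent $1/4$ in Tao's algebraic regularity lemma to the optimal $1/2$, answering a question of Tao.
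\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $q$ is an odd prime power and $\F_q$ is the field of order $q$. For $f\in\F_q[x,y]$, let $X_{f,q}$ be the graph on $\F_q$ that joins $a\neq b$ whenever $f(a,b)$ is a square, zero included. The choices $x-y$ (for $q\equiv1\pmod 4$), $x+y$, and $xy+1$ give the Paley graph, the Paley sum graph, and the Diophantine graph. Our aim is to find the best quasi-randomness estimate that holds for all such graphs of a given degree.

Every non-zero $f$ factors as
\[
f(x,y)=F(x)G(y)H(x,y),
\]
where $H$ has no non-constant factor in $\F_q[x]$ or in $\F_q[y]$. Gyarmati and S\'ark\"ozy \cite{GS08} call $H$ the \emph{primitive kernel} of $f$. The next two definitions come from Kim, Yip, and Yoo \cite{KYY}.

\begin{definition}
The polynomial $f$ is \emph{admissible} if the relation ``$f(a,b)$ is a square'' is symmetric on $\F_q$, and $H$ is not a constant times a square. We write $\mathcal X_d$ for the family of all $X_{f,q}$ with $f$ admissible of degree $d$.
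\end{definition}

\begin{definition}
A family of graphs of unbounded order has \emph{property $QR(\theta)$} if there is $c>0$ such that any two vertex sets $S,T$ in any $n$-vertex member satisfy
\[
\Big|e(S,T)-\frac{|S||T|}{2}\Big|\le cn^\theta\sqrt{|S||T|}.
\]
Here $e(S,T)$ counts the adjacent pairs in $S\times T$.
\end{definition}

This is a quantitative form of quasi-randomness in the sense of Chung, Graham, and Wilson \cite{CGW89}. No family has it with $\theta<1/2$ \cite[Proposition 4.1]{KYY}. The main result of \cite{KYY} is that $\mathcal X_d$ has property $QR(3/4)$. The exponent $1/2$ is reached there for a subfamily $\mathcal H_d$, built by substitution from polynomials of bidegree $(1,1)$. We obtain it for the whole family, with the best leading constant.

\begin{theorem}\label{thm:main}
Let $f\in\F_q[x,y]$ be admissible of degree $d$. In the graph $X_{f,q}$, all $S,T\subset\F_q$ satisfy
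\[
\Big|e(S,T)-\frac{|S||T|}{2}\Big|\le\frac{d\sqrt q+d+2}{2}\sqrt{|S||T|}.
\]
In particular, $\mathcal X_d$ has property $QR(1/2)$. For each $d\ge1$, there are infinitely many graphs in $\mathcal X_d$ for which $d\sqrt q+d+2$ cannot be replaced by any number smaller than $d\sqrt q-d-1$.
\end{theorem}

Theorem~\ref{thm:main} follows from a bound for character sums with arbitrary weights.

\begin{theorem}\label{thm:weil}
Let $q$ be any prime power, and let $\chi$ be a multiplicative character of $\F_q$ of order $r>1$. Let $f\in\F_q[x,y]$ be non-zero, and assume that its primitive kernel $H$ is not a constant times an $r$-th power. Let $m$ and $n$ be the degrees in $x$ and in $y$ of the product of the distinct irreducible factors of $H$. Then for all $\phi,\psi:\F_q\to\mathbb C$,
\begin{equation}\label{eq:weil}
\bigg|\sum_{a,b\in\F_q}\phi(a)\psi(b)\chi(f(a,b))\bigg|\le\sqrt{mnq}\,\|\phi\|_2\|\psi\|_2.
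\end{equation}
For each pair $m,n\ge1$, equality is attained with non-zero $\phi,\psi$ for infinitely many $q$.
\end{theorem}

We have two consequences for cliques. The first identifies the best constant in the estimate $\omega(X_{f,q})=O_d(\sqrt q)$ of \cite[Corollary 3.8]{KYY}.

\begin{corollary}\label{cor:upper}
Every $X_{f,q}\in\mathcal X_d$ satisfies $\max\{\omega(X_{f,q}),\alpha(X_{f,q})\}\le d\sqrt q+d+2$. For each $d$, infinitely many of these graphs have $\omega(X_{f,q})\ge d\sqrt q-d+1$.
\end{corollary}

The second extends to $\mathcal X_d$ the lower bounds proved for $\mathcal H_d$ in \cite[Corollaries 1.6 and 1.7]{KYY}. For $\mathcal X_d$, the base of the logarithm there is $3.501$.

\begin{corollary}\label{cor:lower}
Fix $d$ and let $q\to\infty$. Every $X_{f,q}\in\mathcal X_d$ satisfies
\[
\frac{\omega(X_{f,q})+\alpha(X_{f,q})}{2}\ge(1-o(1))\log_{2.936}q.
\]
If $f$ is homogeneous and $d$ is odd, then $\omega(X_{f,q})\ge(1-o(1))\log_{2.936}q$.
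\end{corollary}

Finally, we allow adjacency to be given by an arbitrary formula. A subset of $\F_q^n$ is \emph{definable of complexity at most $M$} if $n\le M$ and the subset is cut out by a first-order formula of length at most $M$ in the language of rings, with parameters from $\F_q$. Tao's algebraic regularity lemma \cite[Lemma 5]{T15} is the following statement with $q^{-1/4}$ in place of $q^{-1/2}$. In \cite[Example 7]{T15}, he raised the question of whether the exponent $1/2$ always holds.

\begin{theorem}\label{thm:reg}
For each $M$ there is $C$ with the following property. Let $q$ be any prime power, and let $V,W\neq\emptyset$ and $E\subset V\times W$ be definable over $\F_q$ of complexity at most $M$. Then there are partitions $V=\bigsqcup V_i$ and $W=\bigsqcup W_j$ into definable sets of complexity at most $C$, with $|V_i|\ge|V|/C$ and $|W_j|\ge|W|/C$, such that
\[
\big||E\cap(S\times T)|-d_{ij}|S||T|\big|\le Cq^{-1/2}|V_i||W_j|
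\]
for all $i,j$, all $S\subset V_i$, and all $T\subset W_j$. Here $d_{ij}$ is the density of $E$ in $V_i\times W_j$.
\end{theorem}

\medskip

\textbf{Notation.} We write $\omega$ and $\alpha$ for the clique and independence numbers. Multiplicative characters vanish at $0$. We put $k=\overline{\F_q}$, and $\mu_r\subset k$ is the group of $r$-th roots of unity. The operator norm of a matrix $N$ is $\|N\|$, its second largest singular value is $\sigma_2(N)$, and $J$ denotes an all-one matrix.

\textbf{Organization of the paper.} Section~\ref{sec:back} reviews earlier work and outlines the method. Section~\ref{sec:prelim} collects the geometric tools, and Section~\ref{sec:weil} proves Theorem~\ref{thm:weil}. Theorem~\ref{thm:main} and the two corollaries are deduced in Section~\ref{sec:graphs}. Section~\ref{sec:def} proves Theorem~\ref{thm:reg}.

\section{Background and motivation}\label{sec:back}

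\subsection{Double character sums}
For $f=x+y$, inequality \eqref{eq:weil} is a classical estimate going back to Vinogradov. When $f$ has the form $g(x+y)$ or $g(xy)$, Fourier analysis on $\F_q$ or $\F_q^*$ reduces it to Weil's bound. A general $f$ has no such group symmetry. The usual substitute is to combine the Cauchy--Schwarz inequality with Weil's bound, as in \cite{GS08} and \cite{KYY}. For dense sets this costs a factor $q^{1/4}$.

Our model is the proof of the Riemann hypothesis for curves by Mattuck and Tate \cite{MT58} and Grothendieck \cite{G58}, which applies the Hodge index theorem to the diagonal and the graph of Frobenius. We apply the index theorem on the surface
\[
z^r=H(x^q,y)/H(x,y).
\]
Each line $x=a$ or $y=b$ with $a,b\in\F_q$ splits in this cover. The intersection numbers of the pieces record $\chi(H(a,b))$, and their self-intersections account for the factor $mnq$. The idea of comparing a cover with its pullback under a partial Frobenius is Drinfeld's \cite{D80}, and Lemma~\ref{lem:connected} is an elementary relative of what is known as Drinfeld's lemma.

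\subsection{Cliques}
The examples showing that Theorem~\ref{thm:main} and Corollary~\ref{cor:upper} are sharp have $q$ a square. Over prime fields the clique number can be smaller: Hanson and Petridis \cite{HP21} proved the bound $(1+o(1))\sqrt{q/2}$ for Paley graphs. We do not improve the known clique bounds for Paley graphs themselves.

\subsection{The algebraic regularity lemma}
Tao \cite{T15} proved his lemma in large characteristic. Pillay and Starchenko \cite{PS13} removed this restriction, and they report proofs by Hrushovski and by Tao as well. There are versions for hypergraphs \cite{CL22} and for definable groups \cite{PS24}. For definable Cayley graphs on prime fields, square-root cancellation is available from Kowalski's work \cite{K07}. In the general case the exponent $1/4$ again comes from the Cauchy--Schwarz inequality. We use the known lemma as an input, and show that its partition automatically satisfies the stronger estimate.

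\section{Preliminaries}\label{sec:prelim}

\subsection{Intersection theory on surfaces}
We use the following consequence of resolution of singularities for surfaces \cite{L78}. Given a smooth affine surface $Z_0$ over $k$ and finitely many morphisms from $Z_0$ to projective curves, there is a smooth projective surface $Z$, containing $Z_0$ as a dense open set, to which all these morphisms extend. We extend the intersection pairing bilinearly to divisors with real or complex coefficients.

\begin{lemma}[Hodge index theorem {\cite[Theorem V.1.9]{H77}}]\label{lem:hodge}
Let $Z$ be a smooth irreducible projective surface over $k$. There is no two-dimensional space of real divisors on which the intersection form is positive definite. Consequently, if $L$ is a real divisor with $L^2>0$, and $D,D'$ are complex divisors with $D\cdot L=D'\cdot L=0$, then $D\cdot\overline D\le0$, $D'\cdot\overline{D'}\le0$, and
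\[
|D\cdot D'|^2\le(D\cdot\overline D)(D'\cdot\overline{D'}).
\]
\end{lemma}

The last inequality is the Cauchy--Schwarz inequality for the semidefinite Hermitian form on $L^\perp$.

For a non-zero rational function $u$ on $Z$, let $(u)_0$ and $(u)_\infty$ be its divisors of zeros and poles. The $\gcd$ of effective divisors is their coefficientwise minimum. The next lemma bounds self-intersections without any analysis of singularities.

\begin{lemma}\label{lem:gcd}
Let $Z$ be as in Lemma~\ref{lem:hodge}, and let $L$ be a fibre of a morphism from $Z$ onto a smooth projective curve. Let $u_1,\dots,u_t$ be non-zero rational functions on $Z$, where $t\ge1$. Suppose that $L\cdot(u)_\infty\le\kappa$ for every non-zero $k$-linear combination $u$ of the $u_i$. Then
\[
\cA=\gcd\big(L,(u_1)_0,\dots,(u_t)_0\big)\quad\text{satisfies}\quad \cA^2\ge-\kappa.
\]
\end{lemma}

\begin{proof}
Since $k$ is infinite, there is a linear combination $u$ whose order along each component of $L$ is the minimum of the orders of the $u_i$. Put $P=(u)_0$, so that $\cA=\gcd(L,P)$.

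The divisors $P$ and $(u)_\infty$ are linearly equivalent and share no component. Hence $P$ has non-negative intersection with every curve, and $\cA\cdot P\ge0$. Also $\cA\cdot L=0$, because $\cA$ lies in a fibre. Finally, $L-\cA$ and $P-\cA$ are effective and share no component. Therefore
\[
0\le(L-\cA)\cdot(P-\cA)=L\cdot P-\cA\cdot P+\cA^2\le\kappa+\cA^2.\qedhere
\]
\end{proof}

Note that $L\cdot(u)_\infty$ is the number of poles of $u$ on a general fibre, counted with multiplicity.

\subsection{Primitive kernels and the partial Frobenius}
If $H$ is a primitive kernel and $a\in k$, then $H(a,y)$ is not the zero polynomial. Otherwise the minimal polynomial of $a$ over $\F_q$ would divide $H$. The same holds for $H(x,a)$.

\begin{lemma}\label{lem:connected}
Let $r\mid q-1$. Let $H=\prod_{i=1}^tP_i^{e_i}$ be a primitive kernel, where the $P_i\in\F_q[x,y]$ are pairwise non-associate irreducibles and $\gcd(r,e_1,\dots,e_t)=1$. Put $\Phi=H(x^q,y)/H(x,y)$. Then $z^r-\Phi$ is irreducible over $k(x,y)$.
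\end{lemma}

\begin{proof}
By Kummer theory, it suffices to show that $\Phi$ is not an $\ell$-th power for any prime $\ell\mid r$. Suppose that it is. Let $\Omega$ be an algebraic closure of $k(y)$. For $\tau\in\Omega$, let $\nu(\tau)$ be the multiplicity of $\tau$ as a root of $H\in\Omega[x]$.

The order of $\Phi$ at $x=\tau$ is $q\nu(\tau^q)-\nu(\tau)$, and $q\equiv1\pmod\ell$. Thus the finite set $R=\{\tau:\ell\nmid\nu(\tau)\}$ is stable under $\tau\mapsto\tau^q$, which forces $R\subset k$. No root of $H$ lies in $k$, so $R$ is empty.

Now choose $i$ with $\ell\nmid e_i$. By Gauss's lemma, $P_i$ is irreducible in $\F_q(y)[x]$ and coprime to the other $P_j$. So a root $\tau$ of $P_i$ has $\nu(\tau)=e_ip^h$ for some $h\ge0$, where $p\ne\ell$ is the characteristic. Then $\tau\in R$, a contradiction.
\end{proof}

\section{A bilinear Weil bound}\label{sec:weil}

In this section $q$ is any prime power, and we keep the notation of Theorem~\ref{thm:weil}.

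\subsection{The surface and its divisors}
The factors $\chi(F(a))$ and $\chi(G(b))$ can be absorbed into $\phi$ and $\psi$ without increasing their norms. So we may assume that $f=H=\prod_{i=1}^tP_i^{e_i}$, with
\[
m=\sum_i\deg_xP_i,\qquad n=\sum_i\deg_yP_i.
\]
By hypothesis, $g=\gcd(r,e_1,\dots,e_t)$ is less than $r$. Replacing $\chi$ by $\chi^g$ and each $e_i$ by $e_i/g$, we may assume that $g=1$.

Define
\[
\Phi_i=\frac{P_i(x^q,y)}{P_i(x,y)},\qquad\Psi_i=\frac{P_i(x^q,y^q)}{P_i(x^q,y)}.
\]
None of these is identically $1$, since each $P_i$ involves both variables. Let $U\subset\A^2_k$ be the open set where $H(x,y)H(x^q,y)\ne0$, and let
\[
Z_0=\Big\{(x,y,z):(x,y)\in U,\ z^r=\prod_i\Phi_i^{e_i}\Big\}.
\]
This is a finite \'etale cover of $U$ of degree $r$, and it is irreducible by Lemma~\ref{lem:connected}. Define a regular function $w$ on $Z_0$ by
\begin{equation}\label{eq:zw}
zw=H(x,y)^{(q-1)/r}.
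\end{equation}
Since $H(x,y)^q=H(x^q,y^q)$, we have $w^r=\prod_i\Psi_i^{e_i}$.

Choose a smooth projective $Z\supset Z_0$ on which $x,y,z,w,\Phi_i,\Psi_i$ all extend to morphisms to $\PP^1$. Because $Z_0\to U$ is finite, $Z_0$ is closed as well as dense in the preimage of $U$. Hence \emph{every point of $Z$ above $U$ belongs to $Z_0$}. Let $L_x$ and $L_y$ be the classes of the fibres of $x$ and $y$. Then $(L_x+L_y)^2=2r>0$.

For $a,b\in\F_q$, put
\begin{align*}
\cA_a&=\gcd\big((x-a)_0,(\Phi_1-1)_0,\dots,(\Phi_t-1)_0\big),\\
\cB_b&=\gcd\big((y-b)_0,(\Psi_1-1)_0,\dots,(\Psi_t-1)_0\big).
\end{align*}
We have $z^r=1$ on the support of $\cA_a$, and $w^r=1$ on the support of $\cB_b$. So we can write
\[
\cA_a=\sum_{\zeta\in\mu_r}\cA_{a,\zeta},\qquad\cB_b=\sum_{\eta\in\mu_r}\cB_{b,\eta},
\]
where $(x,z)=(a,\zeta)$ on $\cA_{a,\zeta}$ and $(y,w)=(b,\eta)$ on $\cB_{b,\eta}$. The divisors $\cA_{a,\zeta}$ have pairwise disjoint supports, and so do the $\cB_{b,\eta}$.

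\begin{proposition}\label{prop:numbers}
For all $a,b\in\F_q$ and $\zeta,\eta\in\mu_r$, the following hold.
\begin{enumerate}
\item $\cA_{a,\zeta}\cdot(L_x+L_y)=\cB_{b,\eta}\cdot(L_x+L_y)=1$.
\item $\cA_{a,\zeta}\cdot\cB_{b,\eta}$ equals $1$ if $\zeta\eta=H(a,b)^{(q-1)/r}$, and $0$ otherwise.
\item $\cA_a^2\ge-rn$ and $\cB_b^2\ge-rmq$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line $x=a$ meets $U$, and every $\Phi_i$ equals $1$ on this part of the line because $a^q=a$. Since $Z_0\to U$ is \'etale, the restriction of $\cA_{a,\zeta}$ to $Z_0$ is the curve $\{x=a,\ z=\zeta\}$ with multiplicity one. Likewise, the restriction of $\cB_{b,\eta}$ is $\{y=b,\ w=\eta\}$ with multiplicity one. Fibres of $x$ and fibres of $y$ meet transversally in $Z_0$.

(1) We have $\cA_{a,\zeta}\cdot L_x=0$. Choose $c\in k$ with $(a,c)\in U$. The fibre $y=c$ can meet $\cA_{a,\zeta}$ only above $(a,c)$, hence only at $(a,c,\zeta)\in Z_0$. Thus $\cA_{a,\zeta}\cdot L_y=1$. The same argument applies to $\cB_{b,\eta}$.

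(2) At a common point of the two divisors we have $(x,y,z,w)=(a,b,\zeta,\eta)$. All four functions are regular there, so \eqref{eq:zw} gives $\zeta\eta=H(a,b)^{(q-1)/r}$. In particular $H(a^q,b)=H(a,b)\neq0$. So the point lies above $U$, and it must be $(a,b,\zeta)\in Z_0$. Conversely, if $\zeta\eta=H(a,b)^{(q-1)/r}$, then both divisors pass through this point, and they meet transversally.

(3) A linear combination of the $\Phi_i-1$ is a quotient of polynomials of degree at most $n$ in $y$. A general fibre of $x$ covers the $y$-line with degree $r$, so the combination has at most $rn$ poles on it. Similarly, a linear combination of the $\Psi_i-1$ is a quotient of polynomials of degree at most $mq$ in $x$. It has at most $rmq$ poles on a general fibre of $y$. Now apply Lemma~\ref{lem:gcd}.
\end{proof}

\subsection{The bound and its sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:weil}]
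Write $\chi(c)=\xi(c^{(q-1)/r})$ for $c\in\F_q^*$, where $\xi:\mu_r\to\mathbb C^*$ is an injective homomorphism. Set
\[
D=\sum_{a,\zeta}\phi(a)\xi(\zeta)\cA_{a,\zeta},\qquad D'=\sum_{b,\eta}\psi(b)\xi(\eta)\cB_{b,\eta}.
\]
Since $\sum_\zeta\xi(\zeta)=0$, Proposition~\ref{prop:numbers}(1) shows that $D$ and $D'$ are orthogonal to $L_x+L_y$. By part (2),
\[
D\cdot D'=r\sum_{a,b}\phi(a)\psi(b)\chi(H(a,b)).
\]
By part (3) and the disjointness of supports,
\[
-D\cdot\overline D=-\sum_a|\phi(a)|^2\cA_a^2\le rn\|\phi\|_2^2,\qquad-D'\cdot\overline{D'}\le rmq\|\psi\|_2^2.
\]
Inequality \eqref{eq:weil} now follows from Lemma~\ref{lem:hodge}.

For the case of equality, let $s\equiv1\pmod{2mn}$ be prime, $q=s^2$, $f=x^m-y^n$, and $\chi$ quadratic. For $u\in\mu_{s+1}$, put $\varepsilon(u)=u^{(s+1)/2}\in\{\pm1\}$. Distinct $u,v\in\mu_{s+1}$ satisfy $(u-v)^{s-1}=-1/(uv)$, so
\[
\chi(u-v)=\varepsilon(-1)\varepsilon(u)\varepsilon(v).
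\]
Let $\phi(a)=\varepsilon(a^m)$ on $\mu_{m(s+1)}\subset\F_q$, let $\psi(b)=\varepsilon(b^n)$ on $\mu_{n(s+1)}\subset\F_q$, and extend both by zero. Then both sides of \eqref{eq:weil} equal $mns(s+1)$.
\end{proof}

\section{Quasi-randomness and cliques of the graphs $X_{f,q}$}\label{sec:graphs}

It remains to account for the zeros of $f$ and for the absence of loops.

\begin{proposition}\label{prop:norm}
Let $f$ be admissible of degree $d$, and let $A$ be the adjacency matrix of $X_{f,q}$. Then every eigenvalue of $2A-J$ lies in $[-d\sqrt q-d-2,\ d\sqrt q+d]$.
\end{proposition}

\begin{proof}
Let $d_F,d_G,d_H$ be the degrees of $F,G,H$, which add up to $d$. Let $\chi$ be the quadratic character. We have
\[
2A-J=\big(\chi(f(a,b))\big)_{a,b}+R-\Delta,
\]
where $R$ is the indicator matrix of $f(a,b)=0$, and $\Delta$ is diagonal with entries in $\{0,2\}$. By Theorem~\ref{thm:weil}, the first matrix has norm at most $d_H\sqrt q$.

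The matrix $R$ is bounded entrywise by the sum of the indicator matrices of $F(a)=0$, of $G(b)=0$, and of $H(a,b)=0$. The first two have norms at most $\sqrt{d_Fq}$ and $\sqrt{d_Gq}$. The third has at most $d$ ones in each row and column, so its norm is at most $d$. Therefore
\[
\|2A-J+\Delta\|\le\big(d_H+\sqrt{d_F}+\sqrt{d_G}\big)\sqrt q+d\le d\sqrt q+d,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:upper}]
We have $2e(S,T)-|S||T|=\one_S^{\mathsf T}(2A-J)\one_T$, so Proposition~\ref{prop:norm} gives the mixing inequality. When $S=T$, this expression equals $|S|(|S|-2)$ for a clique and $-|S|^2$ for an independent set. In both cases the proposition yields $|S|\le d\sqrt q+d+2$.

For sharpness, let $s$ be an odd prime with $d\mid s+1$, and let $q=s^2$. The polynomial $f=x^d+y^d$ is symmetric, squarefree, and equal to its primitive kernel, so it is admissible. Since $d(s-1)\mid q-1$, the set
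\[
S=\{a\in\F_q:a^d\in\F_s\}
\]
has $d(s-1)+1$ elements. It is a clique, because $\F_s$ consists of squares of $\F_q$. Moreover, $2e(S,S)-|S|^2=(d\sqrt q-d-1)|S|$. Dirichlet's theorem supplies infinitely many such $s$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} shows that the graphs $X_{f,q}$ remain quasi-random when the degree grows, as long as $d=o(\sqrt q)$. This range is optimal. For fixed $j$ and $d=(s+1)/j$, the example above has a clique of size $(1+o(1))q/j$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By \cite[Proposition 4.8]{KYY}, which builds on the Ramsey bounds of \cite{GNNW24}, an $n$-vertex graph in a family with property $QR(1/2)$ has $(\omega+\alpha)/2\ge(1-o(1))\log_{2.936}n$. Theorem~\ref{thm:main} therefore gives the first assertion. For the second, we use an observation from \cite{KYY}. If $f$ is homogeneous of odd degree, then dilation by a non-square turns independent sets into cliques, so $\omega\ge\alpha$.
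\end{proof}

\section{Quasi-randomness of definable graphs}\label{sec:def}

In this section $q$ is any prime power, and $\Fr$ is the $q$-power Frobenius endomorphism. We first prove a spectral gap for graphs defined by surfaces. We then treat definable graphs on curves, and pass to higher dimensions by random slicing.

\subsection{Graphs defined by surfaces}

\begin{definition}
A \emph{good cover of degree at most $\delta$} consists of smooth geometrically irreducible affine curves $X,Y$, a closed subvariety $\Sigma\subset\A^n$, and an \'etale morphism $(x,y):\Sigma\to X\times Y$, all defined over $\F_q$, such that:
\begin{itemize}
\item each geometric fibre of $(x,y)$ has at most $\delta$ points;
\item each geometric fibre of $x$, and each geometric fibre of $y$, is an irreducible curve of degree at most $\delta$.
\end{itemize}
Its \emph{graph} is the bipartite multigraph on $X(\F_q)\sqcup Y(\F_q)$ with matrix
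\[
N(a,b)=\#\{s\in\Sigma(\F_q):x(s)=a,\ y(s)=b\}.
\]
\end{definition}

\begin{proposition}\label{prop:gap}
Let $N_0$ be the matrix of a connected component of the graph of a good cover of degree at most $\delta$. Then $\sigma_2(N_0)\le2\delta^2\sqrt q$.
\end{proposition}

\begin{proof}
Over $k$, consider the closed subvariety
\[
Z_0=\{(s,s')\in\Sigma\times\Sigma:x(s')=\Fr(x(s)),\ y(s')=y(s)\}\subset\A^{2n}.
\]
Its first projection to $\Sigma$ is a base change of $(x,y)$, hence \'etale. So $Z_0$ is a smooth, possibly disconnected, surface. It is \'etale over $X\times Y$ through $x=x(s)$ and $y=y(s)$. In coordinates, put
\[
u_i=s_i'-s_i,\qquad v_i=s_i'-s_i^q.
\]
Choose a smooth projective $Z\supset Z_0$ on which $s_i,s_i',u_i,v_i$ extend to morphisms to $\PP^1$, and $x,y$ extend to morphisms to the smooth completions of $X,Y$. For $a\in X(\F_q)$ and $b\in Y(\F_q)$, let
\[
\cA_a=\gcd\big(x^*a,(u_1)_0,\dots,(u_n)_0\big),\qquad\cB_b=\gcd\big(y^*b,(v_1)_0,\dots,(v_n)_0\big).
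\]
On each component of $Z$ we omit the functions that vanish identically. Some $u_i$ remains, since $s'=s$ forces $x(s)\in X(\F_q)$. Some $v_i$ remains, since $s'=\Fr(s)$ forces $y(s)\in Y(\F_q)$.

On $Z_0$, these divisors are the irreducible curves
\begin{equation}\label{eq:curves}
\{(s,s):x(s)=a\}\qquad\text{and}\qquad\{(s,\Fr(s)):y(s)=b\},
\end{equation}
each with multiplicity one. At a common point of $\cA_a$ and $\cB_b$, all $u_i$ and $v_i$ vanish, and hence so does $s_i^q-s_i=u_i-v_i$. Thus all $s_i$ and $s_i'$ are finite there. Since $Z_0$ is closed in $\A^{2n}$, the point belongs to $Z_0$. The common points are therefore the points $(s,s)$ with $s\in\Sigma(\F_q)$ above $(a,b)$. The intersections are transversal, so
\[
\cA_a\cdot\cB_b=N(a,b).
\]
Curves \eqref{eq:curves} attached to adjacent vertices meet. So those attached to our component of the graph all lie on one connected component of $Z$, and we restrict all divisors to it.

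On a general fibre of $x$, both projections $s$ and $s'$ have degree at most $\delta$, and they map to curves of degree at most $\delta$. So a linear combination of the $u_i$ has at most $2\delta^2$ poles there. On a general fibre of $y$, the two projections have degrees at most $\delta$ and $q\delta$, respectively. So
\[
\sum_ic_iv_i=\sum_ic_is_i'-\Big(\sum_ic_i^{1/q}s_i\Big)^q
\]
has at most $2q\delta^2$ poles there. Lemma~\ref{lem:gcd} gives $\cA_a^2\ge-2\delta^2$ and $\cB_b^2\ge-2q\delta^2$.

The Gram matrix of the divisors $q^{1/4}\cA_a$ and $q^{-1/4}\cB_b$ is thus $\left(\begin{smallmatrix}0&N_0\\N_0^{\mathsf T}&0\end{smallmatrix}\right)$ plus a diagonal matrix with entries at least $-2\delta^2\sqrt q$. If $\sigma_2(N_0)>2\delta^2\sqrt q$, it would have two positive eigenvalues, contrary to Lemma~\ref{lem:hodge}.
\end{proof}

From now on, ``bounded'' and all implied constants depend only on $M$, and ``definable'' means definable of bounded complexity. A variety or a morphism has bounded complexity if it is given by boundedly many polynomials of bounded degree in boundedly many variables. We assume that $q$ is large in terms of $M$, since Theorem~\ref{thm:reg} is trivial otherwise.

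\begin{corollary}\label{cor:blocks}
The graph of a good cover of bounded complexity has $O(1)$ connected components, and their vertex sets are definable. The matrix $N_0$ of each component satisfies $\|N_0-\gamma J\|=O(\sqrt q)$ for some real $\gamma\asymp1$.
\end{corollary}

\begin{proof}
By Weil's bound for curves, every vertex has degree $q+O(\sqrt q)$. Edge multiplicities are bounded, so every vertex has $\asymp q$ neighbours, and there are $O(1)$ components.

Let $I,I'$ be the two sides of a component. Counting its edges gives $|I|/|I'|=1+O(q^{-1/2})$. Let $u,v$ be the positive constant unit vectors on $I,I'$. Then $N_0v-qu$ and $N_0^{\mathsf T}u-qv$ have norm $O(\sqrt q)$. Setting $N_1=(1-uu^{\mathsf T})N_0(1-vv^{\mathsf T})$, we get
\[
\|N_0-quv^{\mathsf T}-N_1\|=O(\sqrt q).
\]
We also have $\sigma_2(quv^{\mathsf T}+N_1)\ge\min\{q,\|N_1\|\}$. Proposition~\ref{prop:gap} therefore forces $\|N_1\|=O(\sqrt q)$. This proves the estimate, with $\gamma=q/\sqrt{|I||I'|}$.

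For $a\in I$ and $b\in I'$, the estimate produces an edge between the neighbourhoods of $a$ and $b$. Hence $I'$ is the set of endpoints of walks of length three from $a$, which is definable. The same applies to $I$.
\end{proof}

\subsection{Definable graphs on curves}
We need three known facts. The first two are due to Chatzidakis, van den Dries, and Macintyre \cite{CDM92}, and the third to Kiefe \cite{K76}.
\begin{enumerate}
\item[(D1)] A non-empty definable set has $\mu q^e+O(q^{e-1/2})$ elements, where $(e,\mu)\in\mathbb Z_{\ge0}\times\mathbb Q_{>0}$ lies in a finite set depending only on the complexity. We call $e$ its dimension.
\item[(D2)] A definable set of dimension $e$ lies in an algebraic set over $\F_q$ of dimension $e$ and bounded complexity.
\item[(D3)] A definable set is a Boolean combination of boundedly many sets of the form $\{w:\exists t\ P(w,t)=0\}$, where $t$ is a single variable and $P$ has bounded degree.
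\end{enumerate}

\begin{lemma}\label{lem:reduce}
Let $V,W$ be definable of dimension at most one, and let $E\subset V\times W$ be definable. Then for all but $O(q)$ pairs $(a,b)\in V\times W$,
\[
\one_E(a,b)=\sum_lc_l\sum_{\substack{a'\in X_l(\F_q),\ g_l(a')=a\\b'\in Y_l(\F_q),\ h_l(b')=b}}N_l(a',b').
\]
Here $l$ takes boundedly many values, the $c_l$ are bounded rationals, and $N_l$ is the matrix of a good cover $\Sigma_l\to X_l\times Y_l$. The maps $g_l,h_l$ are non-constant morphisms from $X_l,Y_l$ to the affine spaces containing $V,W$. All covers and morphisms have bounded complexity.
\end{lemma}

\begin{proof}
We first give the construction and then explain its uniformity. Let $\overline V\supset V$ and $\overline W\supset W$ be given by (D2). To each quasi-finite morphism $\Sigma\to\overline V\times\overline W$, attach the function counting rational points in its fibres. By taking fibre products, we see that the $\mathbb Q$-span of these functions is a ring with identity.

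This ring contains the indicator of each set in (D3). Indeed, let $T_0$ be the locus where $P(w,\cdot)$ is the zero polynomial, and let $\nu$ be the counting function of $\{(w,t):w\notin T_0,\ P(w,t)=0\}$. The indicator is then
\[
\one_{T_0}+1-\prod_{j=1}^{\deg P}(1-\nu/j).
\]
So $\one_E$ is a rational combination of counting functions.

We now modify each $\Sigma$ that occurs, changing its counting function only above a set of dimension at most one. If an irreducible variety is not geometrically irreducible, its rational points lie in a proper closed subset. So we may assume that $\Sigma$ is a geometrically irreducible surface. Its projections to $\overline V$ and $\overline W$ are dense in curves. Let $X,Y$ be smooth affine curves whose function fields are the algebraic closures, inside the function field of $\Sigma$, of the function fields of those two curves. After shrinking, we have morphisms $g:X\to\overline V$ and $h:Y\to\overline W$, and a dominant morphism $\Sigma\to X\times Y$.

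Factor the last map into a purely inseparable map followed by a separable one. On suitable dense open sets the first is a bijection on rational points, since the ground field is perfect. We may thus assume that $\Sigma\to X\times Y$ is separable and, after shrinking, that it is \'etale with $\Sigma$ affine. By the choice of $X$ and $Y$, both projections have geometrically irreducible generic fibre. Hence all but finitely many of their fibres are geometrically irreducible curves \cite[9.7.7]{EGA}. Removing finitely many points from $X$ and $Y$ gives a good cover.

The construction uses only that the ground field is perfect. If its output could not be bounded in terms of $M$, we could carry it out over an ultraproduct of counterexamples, which is a perfect field. It would produce finitely many varieties and morphisms. Their required properties, including the asserted identity outside an algebraic set of dimension at most one, are first-order conditions on their coefficients. By \L o\'s's theorem they would descend, with fixed complexity, to almost all of the counterexamples. This is a contradiction.
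\end{proof}

For a real matrix $K$ indexed by $V\times W$, define the cut norm
\[
\|K\|_\square=\max_{S\subset V,\ T\subset W}\Big|\sum_{a\in S,\,b\in T}K(a,b)\Big|.
\]

\begin{lemma}\label{lem:dichotomy}
Let $V,W,E$ be as in Lemma~\ref{lem:reduce}. Let $K=\one_E-\mu$ on $V\times W$, where $\mu$ lies in a finite set depending only on $M$. There is $\epsilon>0$, depending only on $M$, such that $\|K\|_\square\le\epsilon q^2$ implies $\|K\|_\square=O(q^{3/2})$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:reduce}, replace each block of each $N_l$ by the constant block given by Corollary~\ref{cor:blocks}. This yields a matrix $\Gamma$ with $\|\one_E-\Gamma\|_\square=O(q^{3/2})$. It is a linear combination of boundedly many products
\[
|I\cap g_l^{-1}(a)|\cdot|I'\cap h_l^{-1}(b)|,
\]
with $I,I'$ definable. Each factor takes boundedly many values and has definable level sets. So $V$ and $W$ split into boundedly many definable cells such that $\Gamma$ is constant on each product of cells.

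By (D1), the sum of $K$ over such a product is $\nu q^2+O(q^{3/2})$, where $\nu$ lies in a finite set depending only on $M$. If $\epsilon$ is small enough, then $\nu=0$. Hence the sum of the constant $\Gamma-\mu$ over that product is $O(q^{3/2})$. It follows that $\sum_{a,b}|\Gamma(a,b)-\mu|=O(q^{3/2})$, which proves the lemma.
\end{proof}

\subsection{Higher dimensions}
Put $Q(K)=\operatorname{tr}\big((KK^{\mathsf T})^2\big)=\sum K(a,b)K(a,b')K(a',b)K(a',b')$. If the entries of $K$ lie in $[-1,1]$, then
\begin{equation}\label{eq:box}
\frac{\|K\|_\square^4}{|V|^2|W|^2}\le Q(K)\le4|V||W|\,\|K\|_\square.
\end{equation}
The first inequality follows from $\|K\|^4\le Q(K)$. The second follows by fixing $a',b'$ and summing over $a,b$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By \cite[Corollary 1.3]{PS13}, the theorem holds with $q^{-1/4}$ in place of $q^{-1/2}$. Take that partition and rename one pair of cells $V,W$. By (D1), the density of $E$ in $V\times W$ is $\mu+O(q^{-1/2})$, where $\mu\in[0,1]$ lies in a finite set depending only on $M$. Let $K=\one_E-\mu$ on $V\times W$. We know that $\|K\|_\square=O(q^{-1/4}|V||W|)$, and we must prove that $\|K\|_\square=O(q^{-1/2}|V||W|)$. Let $e,e'$ be the dimensions of $V,W$.

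Suppose first that $e=0$, so that $|V|=O(1)$. Then
\[
\min\{\mu,1-\mu\}|V||W|\le\sum_{a,b}|K(a,b)|\le2|V|\,\|K\|_\square=O(q^{-1/4}|V||W|).
\]
Thus $\mu\in\{0,1\}$. So $K$ has constant sign, and $\|K\|_\square=|\sum K|=O(q^{-1/2}|V||W|)$. The case $e'=0$ is symmetric.

Now let $e,e'\ge1$. Expanding $Q(K)$ expresses it through the sizes of sixteen definable subsets of $V^2\times W^2$. By (D1), $Q(K)/(|V||W|)^2=\nu+O(q^{-1/2})$, with $\nu$ in a finite set depending only on $M$. By \eqref{eq:box}, we must have $\nu=0$. Hence
\begin{equation}\label{eq:Q}
Q(K)=O(q^{-1/2}|V|^2|W|^2).
\end{equation}

Let $V'$ be the set of common zeros in $V$ of $e-1$ independent, uniformly random polynomials of degree at most one. Points of $V$ belong to $V'$ with probability $\rho=q^{1-e}$, and these events are pairwise independent. Define $W'\subset W$ independently in the same way, with $\rho'=q^{1-e'}$. Both sets are definable, and their sizes have mean $\asymp q$ and variance $O(q)$.

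Let $K'$ be the restriction of $K$ to $V'\times W'$. Separating the terms with $a=a'$ or $b=b'$ and using \eqref{eq:Q}, we find
\[
\mathbb E\,Q(K')=(\rho\rho')^2Q(K)+O(q^3)=O(q^{7/2}).
\]
Apply Chebyshev's inequality to $|V'|$ and $|W'|$, Markov's inequality to $Q(K')\ge0$, and then \eqref{eq:box}. Outside an event $\mathcal E$ of probability $O(q^{-1/2})$, we obtain
\[
|V'|\le2\rho|V|,\qquad|W'|\le2\rho'|W|,\qquad\|K'\|_\square\le\epsilon q^2,
\]
with $\epsilon$ as in Lemma~\ref{lem:dichotomy}. In that case $V'$ and $W'$ have dimension at most one, and the lemma gives $\|K'\|_\square=O(q^{3/2})$.

On $\mathcal E$ we use the trivial bound $\|K'\|_\square\le|V'||W'|$. This product has mean $O(q^2)$ and variance $O(q^3)$, so
\[
\mathbb E\big[|V'||W'|\one_{\mathcal E}\big]\le O(q^2)\Pr(\mathcal E)+O(q^{3/2})=O(q^{3/2}).
\]
Finally, for fixed $S\subset V$ and $T\subset W$, the sum of $K$ over $(S\cap V')\times(T\cap W')$ has expectation $\rho\rho'\sum_{S\times T}K$. Therefore
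\[
\rho\rho'\|K\|_\square\le\mathbb E\|K'\|_\square=O(q^{3/2}).
\]
Since $\rho\rho'|V||W|\asymp q^2$, the proof is complete.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{thm:reg} cannot be improved. For the Paley graph and any partition into cells of size $\asymp q$, every $d_{ij}$ tends to $1/2$. So the entries of $\one_E-d_{ij}$ are bounded away from zero, and Khintchine's inequality shows that its cut norm on $V_i\times W_j$ is $\gg q^{3/2}$. Our argument does not give an explicit value for $C$.
\end{remark}

\end{document}
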